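# The almost Gorenstein defect and the genus of a singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okuma, Watanabe and Yoshida proved that elliptic surface singularities are almost Gorenstein. We strengthen this in three ways. In every dimension, the failure of the almost Gorenstein property is sharply bounded by the normal Hilbert coefficients of the maximal ideal. For surfaces it is bounded by an invariant of the resolution graph, which vanishes on elliptic graphs and on some graphs of every fundamental genus. Finally, we classify the almost Gorenstein rings in a class containing all elliptic and all Du Bois surface singularities.

## 1. Introduction

Let $(A,\mathfrak m,k)$ be a reduced Cohen–Macaulay local ring of dimension $d\ge1$ with canonical module $K_A$. If $w\in K_A$ has zero annihilator, then $K_A/Aw$ is zero or Cohen–Macaulay of dimension $d-1$ [GTT, Lemma 3.1]. Define the *defect*
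$$\operatorname{def}(A)=\min_w\{e(K_A/Aw)-\mu(K_A/Aw)\}\ge0,$$
where $e$ is the multiplicity and $\mu$ is the minimal number of generators. The ring is *almost Gorenstein* in the sense of [GTT] exactly when $\operatorname{def}(A)=0$.

A *surface singularity* means an excellent, normal, non-regular, two-dimensional local ring that has a canonical module and an algebraically closed coefficient field $k$ of any characteristic. A resolution $X$ is *good* if its exceptional divisor $E=\sum E_i$ has simple normal crossings. For an exceptional cycle $D$, put $p_a(D)=1+D(D+K_X)/2$.

The fundamental genus $p_f$ is the genus of the fundamental cycle, the arithmetic genus is $p_a(A)=\max_{D>0}p_a(D)$, and the geometric genus is $p_g=h^1(\mathcal O_X)$. The singularity is *elliptic* if $p_f=1$, or equivalently if $p_a(A)=1$ [Wag, La].

### Previous results

Rational surface singularities are almost Gorenstein, as are those whose maximal ideal is a $p_g$-ideal [GTT, §11], [OWY, §4]. The main theorem of [OWY] is that elliptic singularities are almost Gorenstein. To my knowledge, this is the best known sufficient condition on the resolution graph.

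The same paper gives a cohomological criterion, which implies $\operatorname{def}(A)\le p_g$. It also decides the property for cones $R(Y,D)=\bigoplus_{n\ge0} H^0(Y,nD)$ over a curve of genus $g$ when $g=2$, when $D$ is a point, when $D=K_Y+p$, and when $\deg D>4g-4$. The sequel [OWY2] compares these cones with nearly Gorenstein ones. Endo [En] computes the defect of a completed standard graded domain from its Hilbert series and type.

### New results

If $A$ is analytically unramified, write, for $n\gg0$,
$$\ell(A/\overline{\mathfrak m^{n+1}})=e_0\binom{n+d}{d}-\bar e_1\binom{n+d-1}{d-1}+\cdots .$$

**Theorem A.** *Let $A$ be an analytically unramified Cohen–Macaulay local ring of dimension $d\ge1$, with infinite residue field and a canonical module. Then*
$$\operatorname{def}(A)\le\max\{0,\ \bar e_1-e_0\}.$$
*In particular, $A$ is almost Gorenstein if $\bar e_1\le e_0$. Equality occurs for every $d\ge2$ and every value of the right-hand side.*

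Here $A$ need not be normal or contain a field. For a surface singularity with $\mathfrak m\mathcal O_X=\mathcal O_X(-Z)$, Riemann–Roch gives $\ell(A/\overline{\mathfrak m^n})=\chi(\mathcal O_{nZ})+O(1)$, so $\bar e_1-e_0=p_a(Z)-1$. Thus Theorem A contains the rational and elliptic cases. It also contains the $p_g$-ideal case, where $\bar e_1=e_0-1$.

Next, take a good resolution $X_0$ of a surface singularity and write $K_{X_0}\equiv\sum a_iE_i$. Let $g_i$ be the genus of $E_i$, and let $v_i=E_i(E-E_i)$. Let $E^\circ$ be the union of the $E_i$ with $a_i<-1$. A node of a curve is *separating* if it is a bridge of the dual graph.

Obtain $X_1$ by blowing up every separating node of $E^\circ$ at which both branches have $a_i\ge-2$. Define
$$\beta=\max\{p_a(D)-1:\ D\ge0\text{ is supported on the strict transform of }E^\circ\text{ in }X_1\}.$$
This nonnegative integer depends only on the weighted graph. The *blocks* of $E$ are the connected curves obtained by cutting $E$ at all its separating nodes.

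**Theorem B.** *Let $A$ be a surface singularity.*

1. $\operatorname{def}(A)\le\beta\le\max\{0,p_a(A)-1\}$.
2. *If $-E_i^2\ge4g_i+3v_i$ for all $i$, then, whatever the analytic structure,*
$$\operatorname{def}(A)=\beta=\sum_{\text{blocks }F}\max\{0,p_a(F)-1\}.$$
3. *The defect is unbounded on complex surface singularities with $p_f=2$.*

For example, suppose $E$ is a tree of $n$ elliptic curves with $-E_i^2\ge2v_i$. Then $K_{X_0}+2E$ is anti-nef, so all $a_i\ge-2$. The strict transform of $E^\circ$ is a disjoint union of elliptic curves, and $\beta=0$. Hence every singularity with this graph is almost Gorenstein, although $p_f=n$. Part (3) shows that $p_a(A)$ cannot be replaced by any function of $p_f$.

For the classification, call a good resolution *adapted* if $\mathfrak m\mathcal O_X$ and $K_A\mathcal O_X$ are invertible. Every resolution is dominated by an adapted one. The ideal $\mathfrak m$ then defines a morphism $\phi:E\to\mathbb P(\mathfrak m/\mathfrak m^2)$. Let $C$ be the cohomological cycle, that is, the least cycle $C\ge0$ with $h^1(\mathcal O_C)=p_g$.

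Consider a reduced connected component of $C$. Call two vertices of its dual graph equivalent if deleting at most two edges never separates them. For a class $\sigma$, each connected component of the rest of the graph is attached to $\sigma$ by exactly two edges (Lemma 5.1). Take the union of the curves in $\sigma$ and glue each such pair of attaching points. We call the resulting nodal curve $Y_\sigma$ a *piece* of $C$.

**Theorem C.** *Suppose that, on an adapted resolution, every connected component of $C$ of arithmetic genus at least two is reduced. Then $A$ is almost Gorenstein if and only if every piece $Y_\sigma$ of arithmetic genus at least two satisfies one of the following conditions:*

* *$\phi$ maps all the curves in $\sigma$ to a single point;*
* *there is a finite morphism $Y_\sigma\to\mathbb P^1$ of degree two, and $\phi$ is constant on its general fibres.*

For elliptic singularities, both the hypothesis and the condition are vacuous. The hypothesis also holds whenever $p_g=h^1(\mathcal O_E)$, which over $\mathbb C$ is the Du Bois condition. Without the hypothesis we do not obtain a geometric classification, although Proposition 3.1 still gives an exact formula for the defect.

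Section 6 also answers two questions from [OWY].

## 2. The inequality in Theorem A

We reduce to a fractional canonical ideal in dimension one, the setting of Barucci and Fröberg [BF].

**Step 1: choice of $w$.** Put $X=\operatorname{Proj}\bigoplus\overline{\mathfrak m^n}$. By Rees's theorem on analytically unramified rings, $X$ is finite over the blow-up of $\mathfrak m$. The ideal $\mathfrak m\mathcal O_X=\mathcal O_X(1)$ defines a Cartier divisor $Z$, which is projective over $k$ of dimension $d-1$.

The affine charts of $X$ are given by the integral closures of $A[\mathfrak m/x]$ in $A[1/x]$. At a generic point $\xi$ of $Z$, the ring $\mathcal O_{X,\xi}$ is therefore reduced, one-dimensional and integrally closed in its total ring of fractions. So it is a discrete valuation ring.

View $K_A$ as a fractional ideal. Since $k$ is infinite, $K_A$ is not a finite union of proper submodules. Hence some nonzerodivisor $w\in K_A$ generates $K_A\mathcal O_{X,\xi}$ for every $\xi$. After dividing by $w$, we may assume $w=1$. The closed set
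$$\Sigma=\operatorname{Supp}(K_A\mathcal O_X/\mathcal O_X)$$
then contains no generic point of $Z$.

**Step 2: a curve section.** Let $Z'\subset Z$ be the union of $\Sigma\cap Z$, the non-Cohen–Macaulay locus of $Z$, and any components of dimension less than $d-1$. It is closed of dimension at most $d-2$, and empty if $d=1$.

Choose $x_1,\dots,x_{d-1}\in\mathfrak m$ successively general, so that:

* they form a superficial sequence for the filtration $\{\overline{\mathfrak m^n}\}$, and hence an $A$-regular sequence;
* their zero scheme $H\subset X$, as sections of $\mathcal O_X(1)$, meets $Z$ in a finite set disjoint from $Z'$.

At each step this excludes only finitely many proper subspaces of $\mathfrak m/\mathfrak m^2$. By properness, $H=\operatorname{Spec}S$ is finite over $A$, and $H\cap\Sigma=\emptyset$.

Choose $f\in\mathfrak m$ generating $\mathcal O_X(1)$ at the points of $H\cap Z$. At these points $X$ is Cohen–Macaulay, and $f$ together with the equations of $H$ is a system of parameters. Thus $f$ is a nonzerodivisor on $S$, and $\mathfrak mS=fS$.

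Put $B=A/(x_1,\dots,x_{d-1})$, with maximal ideal $\mathfrak n$ and canonical module $K_B=K_A\otimes B$. Elements of $K_A$ are regular functions on $X\setminus\Sigma$, so restriction to $H$ gives maps $B\to K_B\to S$. They are isomorphisms away from $\mathfrak n$, and all three modules have positive depth. Therefore
$$B\subset K_B\subset S\subset B[1/f].$$

By Serre vanishing, $\overline{\mathfrak m^n}\to H^0(\mathcal O_H(n))=f^nS$ is surjective for $n\gg0$. Hence
$$\ell(B/\overline{\mathfrak m^n}B)=n\,\ell(S/fS)-\ell(S/B).$$
Reduction modulo a regular superficial sequence of length $d-1$ preserves the first two Hilbert coefficients of a good filtration [RV, Chapter 1]. So $\ell(S/fS)=e_0$ and $\ell(S/B)=\bar e_1$. It follows that
$$\ell(\mathfrak nS/\mathfrak n)=\bar e_1-e_0+1. \tag{2.1}$$

**Step 3: the estimate.** Put $U=K_A/A$; we may assume $U\ne0$. The $x_i$ form a system of parameters of $U$, so $e(U)\le\ell(K_B/B)$. Also $\mu(U)=\ell(K_B/(B+\mathfrak nK_B))$. Since $1\notin\mathfrak nS$, we have $B\cap\mathfrak nK_B=\mathfrak n$. Thus
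$$\operatorname{def}(A)\le\ell(\mathfrak nK_B/\mathfrak n).$$

If $\mathfrak nK_B\ne\mathfrak nS$, then (2.1) bounds the right-hand side by $\bar e_1-e_0$.

If $\mathfrak nK_B=\mathfrak nS$, then $(\mathfrak nS)K_B=\mathfrak nS\subset K_B$. Hence $\mathfrak nS\subset K_B:K_B=B$. This forces $\mathfrak nS=\mathfrak n$, so $\operatorname{def}(A)=0$. ∎

Sharpness is proved in §6.1.

## 3. An exact formula for surfaces

Let $A$ be a surface singularity. On any resolution we have the standard facts
$$K_A=H^0(X\setminus E,\omega_X),\qquad H^1(\omega_X)=0,\qquad \ell(K_A/H^0(\omega_X))=p_g;$$
see [Li] and [OWY, §2]. For an effective cycle $D$, adjunction gives $H^0(\omega_X(D))/H^0(\omega_X)\cong H^0(\omega_D)$. By duality,
$$K_A=H^0(\omega_X(D))\iff h^1(\mathcal O_D)=p_g. \tag{3.1}$$
So $C$ is the cycle of maximal pole orders of the forms in $K_A$.

Now let $X$ be adapted. Write $\mathfrak m\mathcal O_X=\mathcal O_X(-Z)$ and $K_A\mathcal O_X=\mathcal O_X(L)$. Then $L=K_X+C-N$, where $N\ge0$ is exceptional and has no component in common with $C$.

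Call $w\in K_A$ *admissible* if its divisor $\Gamma$, as a section of $\mathcal O_X(L)$, contains no $E_i$. A general $w$ is admissible. The idea of comparing $U=K_A/Aw$ with the sheaf $\mathcal O_\Gamma(L)$, and the formula $e(U)=LZ$, come from [OWY].

Fix an admissible $w$, and choose $f\in\mathfrak m$ generating $\mathcal O_X(-Z)$ at the points of $\Gamma\cap E$. Let $\Delta=\Gamma\cap C$, a finite scheme, and put
$$T=H^0(\mathcal O_\Delta(L)),\qquad V=\operatorname{im}(K_A\to T),\qquad W=\operatorname{im}(f^{-1}\mathfrak m\to H^0(\mathcal O_\Delta)).$$
Note that $1\in W$. Let $C_j$ be the connected components of $C$, and decompose $T=\bigoplus T_j$ accordingly.

**Proposition 3.1.** *Put $r=\mu(K_A)$. For every admissible $w$:*

1. $\operatorname{def}(A)=e(U)-\mu(U)=LZ-r+1$.
2. *$H^0(\mathcal O_C(L))=H^0(\omega_C)$, and $K_A$ surjects onto this space.*
3. *$V=\bigoplus V_j$ with $V_j\subset T_j$, and $\dim T_j/V_j\le\dim V_j=p_a(C_j)-1$.*
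4. $\operatorname{def}(A)=\sum_j\dim(WV_j/V_j)$.

*In particular, $\operatorname{def}(A)\le p_a(C)-1$.*

*Proof.* (1) Take any nonzero $w'\in K_A$. Write its divisor as $\Gamma'+G$, where $G\ge0$ is the exceptional part. The scheme $\Gamma'$ is finite over $A$, so $M'=H^0(\mathcal O_{\Gamma'}(L))$ satisfies $\ell(M'/\mathfrak m^nM')=n\Gamma'Z$. The modules $M'$ and $K_A/Aw'$ agree away from $\mathfrak m$. Since $-Z$ is nef,
$$e(K_A/Aw')=LZ-GZ\ge LZ.$$
If $w'\notin\mathfrak mK_A$, the quotient has $r-1$ minimal generators. Otherwise it has $r$, but then $G\ge Z$ and $-GZ\ge-Z^2\ge1$. So $e-\mu\ge LZ-r+1$ in all cases, with equality when $G=0$.

(2) The surjection $K_A\to H^0(\omega_C)$ factors through the global sections of $\mathcal O_C(L)=\omega_C(-N)$. This is a subsheaf of $\omega_C$, because $N$ and $C$ have no common component.

(3) By (2), there is an exact sequence
$$0\to H^0(\mathcal O_C)\xrightarrow{w}H^0(\mathcal O_C(L))\to V\to0.$$
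It decomposes over the $C_j$, and gives
$$\dim V_j=h^0(\omega_{C_j})-h^0(\mathcal O_{C_j})=p_a(C_j)-1.$$
Moreover, $\dim T_j=LC_j=2p_a(C_j)-2-NC_j\le2\dim V_j$.

(4) Put $M=H^0(\mathcal O_\Gamma(L))$ and $M_0=H^0(\mathcal O_\Gamma(L-C))$. Since $\Gamma$ is affine, $M/M_0=T$. The sequence $0\to\mathcal O_X\to\mathcal O_X(L)\to\mathcal O_\Gamma(L)\to0$ gives
$$U=\ker(M\to H^1(\mathcal O_X)).$$
On $M_0$, the connecting map factors through $H^1(\mathcal O_X(-C))\to H^1(\mathcal O_X)$. This map is zero, because $H^1(\mathcal O_X)\to H^1(\mathcal O_C)$ is bijective. Hence $M_0\subset U$ and $U/M_0=V$.

The element $f$ is regular on $M$ and generates $\mathfrak m\mathcal O_\Gamma$, and $M/U$ has finite length. Therefore $e(U)=\ell(M/fM)=\ell(U/fU)$, and
$$e(U)-\mu(U)=\ell(\mathfrak mU/fU)=\ell(f^{-1}\mathfrak mU/U).$$
Since $M_0$ is an $H^0(\mathcal O_\Gamma)$-submodule of $M$ contained in $U$, the last length is $\dim WV/V$. ∎

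We will also use a standard fact about curves [CFHR, Theorem 3.3].

**(F)** *The dualizing sheaf of a connected projective nodal curve of positive arithmetic genus without separating nodes is globally generated.*

## 4. The topological bound

### Proof of Theorem B(1)

If $\tau$ is the blow-up of a point, with exceptional curve $G$, then
$$p_a(\tau^*D+nG)=p_a(D)-n(n+1)/2\qquad(n\in\mathbb Z).$$
So pushing a cycle forward cannot decrease its genus. This gives $\beta\le\max\{0,p_a(A)-1\}$.

For the other inequality, we may assume that $A$ is not Gorenstein. Let $c_i\in\mathbb Z$ be the largest pole order along $E_i\subset X_0$ of a form in $K_A$. A general form is a section of $K_{X_0}+\sum c_iE_i$ whose zero divisor has no exceptional component. This divisor is nonempty, since $K_A$ is not free.

Thus $\sum(a_i+c_i)E_i$ is nef and nonzero. By negative definiteness and the connectedness of $E$, all its coefficients are negative. So $c_i<-a_i$. Consequently the polar cycle $C_0=\sum\max\{c_i,0\}E_i$ is supported on $E^\circ$, and $c_i\le1$ whenever $a_i\ge-2$.

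Let $p\in E_i\cap E_j$ be a node blown up in $X_1$, with local equation $xy=0$. We claim that near $p$,
$$K_A\subset(x,y)\,\frac{dx\wedge dy}{xy}. \tag{4.1}$$
This is clear unless $c_i=c_j=1$. In that case $C_0=D+D'$, where the effective cycles $D,D'$ meet only at $p$, transversally. The sequence
$$0\to\mathcal O_{C_0}\to\mathcal O_D\oplus\mathcal O_{D'}\to k(p)\to0$$
gives $h^1(\mathcal O_{C_0})=h^1(\mathcal O_D)+h^1(\mathcal O_{D'})$. Hence the inclusion $\omega_D\oplus\omega_{D'}\to\omega_{C_0}$ is bijective on global sections. So every section of $\omega_{C_0}$ vanishes at $p$, which proves (4.1).

Forms as in (4.1) have no pole along the exceptional curve over $p$. Take an adapted resolution dominating $X_1$. The push-forward of its cycle $C$ to $X_1$ is then supported on the strict transform of $E^\circ$. Proposition 3.1 gives $\operatorname{def}(A)\le p_a(C)-1\le\beta$. ∎

### Proof of Theorem B(2)

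Put $b=\sum_F\max\{0,p_a(F)-1\}$. We show that $\operatorname{def}(A)=b$ and $\beta\le b$; part (1) then finishes the proof. The hypothesis says that $-EE_i\ge4g_i+2v_i$.

Let $\mathcal M$ be a line bundle on a reduced subcurve of $E$, of degree at least $2g_i+v_i$ on each of its components $E_i$. Then
$$H^1(\mathcal M)=0\quad\text{and}\quad\mathcal M\text{ is globally generated}. \tag{4.2}$$
Indeed, the subsheaf of sections vanishing at all nodes is a direct sum of line bundles of degree at least $2g_i$ on the $E_i$.

Apply (4.2) to $\mathcal O_E(-nE)$. By the theorem on formal functions, $H^1(\mathcal O_{X_0}(-nE))=0$ for $n\ge1$. Hence $p_g=h^1(\mathcal O_E)=\sum_Fp_a(F)$. Also, $\mathfrak m$ surjects onto $H^0(\mathcal O_E(-E))$, so $\mathfrak m\mathcal O_{X_0}=\mathcal O_{X_0}(-E)$.

Blow up all separating nodes of $E$. Let $C'$ be the sum of the blocks of positive genus, which are now disjoint. Since $h^1(\mathcal O_{C'})=p_g$, (3.1) and (F) show that $K_A$ generates the canonical sheaf twisted by $C'$ near $C'$. So further blow-ups away from $C'$ give an adapted resolution, on which $C=C'$ and $N\cap C=\emptyset$. By Proposition 3.1, $\dim V=b$, while $\dim T=LC=2b$.

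For general $w$, the scheme $\Delta$ avoids the points lying over nodes of $E$. We may therefore regard it as a Cartier divisor on $E\subset X_0$, of degree at most $2g_i+v_i$ on $E_i$. By (4.2), $H^1(\mathcal O_E(-E)(-\Delta))=0$. Thus $W=H^0(\mathcal O_\Delta)$. Since $K_A$ generates $\mathcal O_X(L)$, we get $WV=T$. Hence $\operatorname{def}(A)=b$.

Finally, $(K_{X_0}+2E)E_i=2g_i-2+v_i+EE_i<0$, so all $a_i\ge-2$. Every cycle in the definition of $\beta$ is therefore a sum of disjoint cycles $D_F\ge0$, one on each block.

Applying (4.2) to $\mathcal O_F(-nF)$ on $X_0$ gives $h^1(\mathcal O_{nF})=p_a(F)$ for all $n\ge1$. If $D_F\neq0$, its push-forward $D$ to $X_0$ satisfies
$$p_a(D_F)\le p_a(D)\le h^1(\mathcal O_D)\le p_a(F).$$
Since $p_a-1$ is additive on disjoint cycles, $\beta\le b$. ∎

## 5. Proof of Theorem C

By Proposition 3.1, every $C_j$ has positive genus, and those of genus one contribute nothing to the defect. So it suffices to treat a reduced $C_j$. Decompositions by 3-edge-connectivity like the one used here appear in Caporaso and Viviani's work on Torelli theorems [CV].

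**Lemma 5.1.** *Let $C_j$ be reduced. Then it has no separating node, and $\mathcal O_{C_j}(L)=\omega_{C_j}$. For each class $\sigma$:*

1. *every connected component of the complement of $\sigma$ in the dual graph is attached by exactly two edges;*
2. *$Y_\sigma$ has arithmetic genus $g_\sigma\ge1$, and its dual graph remains connected after deleting at most two edges;*
3. *restriction gives a surjection $H^0(\omega_{C_j})\to H^0(\omega_{Y_\sigma})$.*

*Proof.* By Proposition 3.1(2), the base locus of $\omega_{C_j}$ is $N\cap C_j$. It contains no node of $C_j$, since $E$ has simple normal crossings. A separating node would be a base point, by the residue theorem. So there is none, and (F) gives $N\cap C_j=\emptyset$.

A component $P$ of the complement is attached by at least two edges, since there are no bridges. Suppose it is attached by at least three. In a spanning tree of $P$, take the median of the endpoints of three such edges. This vertex has three edge-disjoint paths to $\sigma$, so it belongs to $\sigma$. This contradiction proves (1).

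A path between vertices of $\sigma$ gives a path in the graph of $Y_\sigma$, with each passage through a component $P$ replaced by the corresponding edge. This proves the connectivity in (2). The genus is positive because either $Y_\sigma=C_j$ or $Y_\sigma$ has a nonseparating node.

The residues of a dualizing form at the two attaching points of $P$ sum to zero. Conversely, any two opposite residues are realized by a form on the connected curve corresponding to $P$. This proves (3). ∎

The next lemma is essentially contained in [CFHR, §3].

**Lemma 5.2.** *Let $Y$ be a piece of genus $g\ge2$, with canonical morphism $\kappa$.*

1. *If smooth points $x,y$, possibly equal, satisfy $h^0(\omega_Y(-x-y))=g-1$, then $x+y$ is a fibre of a finite morphism $\pi:Y\to\mathbb P^1$ of degree two.*
2. *For any finite $\pi:Y\to\mathbb P^1$ of degree two, $\omega_Y\cong\pi^*\mathcal O(g-1)$ and all its sections are pull-backs.*
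3. *A general canonical divisor on $Y$ is reduced.*

*Proof.* (1) Riemann–Roch and (F) give $h^0(x+y)=2$ and $h^0(x)=h^0(y)=1$. So $|x+y|$ defines a morphism of degree two. A connected component of the union of the contracted curves would meet the rest of $Y$ in at most two points, contrary to Lemma 5.1(2). So the morphism is finite.

(2) Comparing Euler characteristics gives $\pi_*\mathcal O_Y/\mathcal O\cong\mathcal O(-g-1)$. The canonical bundle formula for a flat double cover gives $\omega_Y\cong\pi^*\mathcal O(g-1)$. Both spaces of sections have dimension $g$.

(3) By Bertini's theorem, it suffices to show that $\kappa$ is generically unramified on each component. Otherwise, (1) with $x=y$ and (2) give a purely inseparable double cover $Y\to\mathbb P^1$. Then $Y$ is unibranch with rational normalization. Being nodal, it is $\mathbb P^1$, a contradiction. ∎

**Reduction to one piece.** Take $w$ general. By Proposition 3.1(2) and Lemma 5.1(3), it induces a general section of each $\omega_{Y_\sigma}$. Thus $\Delta\cap C_j$ is a disjoint union of sets $\Delta_\sigma$, each consisting of $2g_\sigma-2$ reduced smooth points. Write $T_j=\bigoplus T_\sigma$.

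The projection $V_\sigma$ of $V_j$ to $T_\sigma$ is $H^0(\omega_{Y_\sigma})/kw$, which has half the dimension of $T_\sigma$. Since $\dim V_j=\frac12\dim T_j$, we get $V_j=\bigoplus V_\sigma$. By Proposition 3.1, for any such $w$,
$$A\text{ is almost Gorenstein}\iff WV_\sigma\subset V_\sigma\text{ for all }\sigma.$$

Fix $Y=Y_\sigma$ of genus $g\ge2$. On $\Delta_\sigma$, the space $W$ is spanned by $1$ and the affine coordinates of $\phi$. It generates the algebra of functions that are constant on the fibres of $\phi$. So $WV_\sigma\subset V_\sigma$ is equivalent to the following condition.

**(∗)** *$V_\sigma$ is the direct sum of its projections to the fibres of $\phi|_{\Delta_\sigma}$.*

**Sufficiency.** If $\phi$ is constant, (∗) is trivial. Suppose $\phi$ is constant on the general fibres of a double cover $\pi$. By Lemma 5.2(2), $\Delta_\sigma$ is the preimage of $g-1$ general points of $\mathbb P^1$. Sections of $\mathcal O(g-1)$ take arbitrary values at these points. So $V_\sigma$ splits along the fibres of $\pi$, and (∗) follows.

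**Necessity.** Suppose (∗) holds for general $w$. We use the classical residue pairing on $T_\sigma$,
$$\langle s,t\rangle=\sum_{x\in\Delta_\sigma}\operatorname{Res}_x(st/w).$$
It is diagonal and nondegenerate. By the residue theorem, the half-dimensional subspace $V_\sigma$ is totally isotropic. In (∗), the summand on a fibre $\Phi$ therefore has dimension at most $|\Phi|/2$. Summing over the fibres shows that its dimension is exactly $|\Phi|/2$.

*Case 1: $\phi$ is nonconstant on some $E_i\in\sigma$.* The pairs $(x,y)\in E_i\times E_l$, with $E_l\in\sigma$ and $\phi(x)=\phi(y)$, form a set of dimension at most one. A pair with $\kappa(x)\ne\kappa(y)$ imposes two conditions on $w$. So a general $\Delta_\sigma$ contains no pair with $\phi(x)=\phi(y)$ and $\kappa(x)\ne\kappa(y)$.

By Lemma 5.1(2), $\omega_Y$ has positive degree on $E_i$. Choose $x\in\Delta_\sigma\cap E_i$, and let $\Phi$ be the fibre of $\phi|_{\Delta_\sigma}$ through $x$. Since $\kappa$ is constant on $\Phi$, the projection of $V_\sigma$ to $\Phi$ is one-dimensional. Hence $|\Phi|=2$.

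By Lemma 5.2, $\Phi$ is a fibre of a double cover $\pi$, and $\pi$ is determined by $\kappa$. As $w$ varies, $x$ ranges over a dense subset of $E_i$, which dominates $\mathbb P^1$. So $\phi$ is constant on the general fibres of $\pi$.

*Case 2: $\phi$ is constant on each curve in $\sigma$.* Suppose it takes more than one value. Let $Y'$ be the union of the components on which it takes one chosen value. By (∗) and isotropy,
$$\sum_{x\in\Delta_\sigma\cap Y'}\operatorname{Res}_x(s^2/w)=0\qquad\text{for all }s\in H^0(\omega_Y).$$
For each node $q$ joining $Y'$ to the rest of $Y$, let $\rho_q$ denote the residue on the branch in $Y'$. The residue theorem on $Y'$ gives
$$\sum_q\frac{\rho_q(s)^2}{\rho_q(w)}=0 \tag{5.1}$$
for all $s$ and general $w$.

For $q\ne q'$, Lemma 5.1(2) provides a cycle in the dual graph through $q$ that avoids $q'$. There is a dualizing form with residues $\pm1$ along this cycle and zero residues elsewhere. So the linear forms $\rho_q$ are nonzero and pairwise nonproportional.

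Their reciprocals have distinct polar hyperplanes and are therefore linearly independent. Now (5.1) gives $\rho_q(s)=0$ for every $s$, a contradiction. Hence $\phi$ is constant on $\sigma$. ∎

**Corollary 5.3.** *Let $Y$ be a smooth projective curve of genus at least two. Let $D$ be an ample divisor with $H^1(nD)=0$ for all $n\ge1$, and let $n_0\geq 1$ be least with $H^0(n_0D)\ne0$. The vertex of $R(Y,D)$ is almost Gorenstein if and only if either $h^0(n_0D)=1$, or $Y$ is hyperelliptic and the map defined by $|n_0D|$ factors through the hyperelliptic double cover.*

*Proof.* Here $p_g=g(Y)$, the cycle $C$ is the strict transform of $Y$, and $\phi|_Y$ is defined by $|n_0D|$. ∎

## 6. Examples and applications

In this section $k=\mathbb C$.

### 6.1. Sharpness of Theorem A

Let $Y$ have genus $g\ge2$, and let $\deg D\ge4g$. By the Castelnuovo–Mumford theorem, $R=R(Y,D)$ is standard graded, with $h$-vector $(1,h_1,g)$. Theorem B(2) gives defect $g-1$ at the vertex. Since $LZ=2g-2$, Proposition 3.1 shows that the type is $g$.

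Let $A$ be the localization of $R[t_1,\dots,t_{d-2}]$ at its irrelevant ideal. The $h$-vector and the type are unchanged. The powers of $\mathfrak m$ are integrally closed, because the associated graded ring is reduced. Hence
$$\bar e_1-e_0=(h_1+2g)-(1+h_1+g)=g-1.$$

For a non-Gorenstein standard graded Cohen–Macaulay domain, the defect of the completion is $c-r+1$. Here $r$ is the type, and $c$ is the multiplicity of the canonical module modulo a nonzero element of least degree [En, Corollary 2.4]. In our case $c=2g-2$. Thus $\operatorname{def}(A)\ge\operatorname{def}(\widehat A)=g-1$, and equality holds in Theorem A. Regular rings give the value zero. ∎

### 6.2. Proof of Theorem B(3)

Let $Y$ have genus two, fix $m\ge3$, and let $D_0$ be a general divisor class of degree zero. For $1\le j<m$, the space $H^0(K_Y-jD_0)$ is spanned by one section $s_j$.

The sections $s_{m-1}$ and $s_{m-2}$ have no common zero. Indeed, suppose their divisors are $x+y$ and $x+z$. Then $D_0\sim z-y$, and $K_Y+(m-2)y-(m-1)z$ is an effective class. This last expression defines a map $Y^2\to\operatorname{Pic}^1Y$ whose differential generically has rank two. Effective classes form a curve in $\operatorname{Pic}^1Y$. So such pairs $(y,z)$, and hence such $D_0$, form a set of dimension at most one.

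Choose a reduced divisor $P$ of degree five disjoint from $Q=\operatorname{div}(s_{m-1})$. Let $A$ be the local ring at the vertex of
$$R=\bigoplus_{n\ge0}H^0(nD_0+\lfloor n/m\rfloor P).$$
Its star-shaped resolution [Pi] has central curve $Y$ with $Y^2=-5$, and five chains of $m-1$ rational $(-2)$-curves. The reduced exceptional divisor is anti-nef, so $p_f=2$.

By Watanabe's formula [Wat, Theorem 2.8],
$$[K_R]_n=H^0(K_Y+nD_0+\lceil n/m\rceil P).$$
This vanishes for $n\le-m$. The degrees $1-m,\dots,0$ have total dimension $m+1$.

For $n\ge1$, the subspace $s_{m-1}R_{n+m-1}\subset[K_R]_n$ consists of all sections vanishing on $Q$, so it has codimension at most two. For $n\ge2$, the system $R_{n+m-2}$ is very ample. Since $Q$ is disjoint from $P$ and from the zeros of $s_{m-2}$, the space $s_{m-2}R_{n+m-2}$ surjects onto the sections on $Q$. So $K_R$ needs at most two generators in degree one and none in higher degrees. Thus $r\le m+3$.

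Over $Y\setminus P$, the resolution is the total space of a line bundle; let $t$ be a local fibre coordinate. Up to a scalar, an admissible form is $t^{-m}(s_{m-1}+O(t))\wedge dt$. The non-exceptional part of its divisor therefore has intersection number at least two with $Y$. Since $R_n=0$ for $0<n<m$, the ideal $\mathfrak m$ vanishes to order $m$ along $Y$. By the projection formula, $LZ=\Gamma Z\ge2m$. Proposition 3.1 gives
$$\operatorname{def}(A)\ge2m-(m+3)+1=m-2.\qquad∎$$

### 6.3. Two questions of Okuma, Watanabe and Yoshida

Write $\ell(U/\overline{\mathfrak m^n}U)=ne(U)-\bar e_1(U)$ for $n\gg0$. It is asked in [OWY, §4] whether $\bar e_1(U)=0$ characterizes the almost Gorenstein property. **It does not.**

Take $Y$ of genus two and $D=2K_Y$. The cone is almost Gorenstein by Corollary 5.3, as was also shown in [OWY]. The proof of Proposition 3.1(4) gives
$$\ell(U/\overline{\mathfrak m^n}U)=ne(U)-\dim(W_nV/V),$$
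where $W_n$ is the image of $f^{-n}\overline{\mathfrak m^n}$ in $H^0(\mathcal O_\Delta)$. Here $\Delta$ consists of two points and $\dim V=1$. For $n\ge2$ the divisor $nD$ is very ample, so $W_nV=T$. Hence $\bar e_1(U)=1$.

It is asked in [OWY, §6.1] for which $g\ge2$ some $R(Y,D)$ with $g(Y)=g$ is standard graded and almost Gorenstein, but not Gorenstein. **This happens exactly when $g\ge5$.**

For such a ring, $D$ is very ample. If $D$ were nonspecial, all its positive multiples would be too, contradicting Corollary 5.3. So $D$ is special. Since $D\not\sim K_Y$, we get $3\le h^0(D)\le g-1$. If $g\le4$, this makes $Y$ a smooth plane curve of genus four, which is impossible.

For $g\ge5$, take $Y$ of Clifford index at least two and $D=K_Y-p$, which is very ample. By [GL, Theorem 1], a very ample divisor is normally generated if $\deg D\ge2g+1-2h^1(D)-\operatorname{Cliff}(Y)$. So $R=R(Y,D)$ is standard graded. A nonzero $w\in[K_R]_{-1}=H^0(\mathcal O_Y(p))$ is a minimal generator of $K_R$, and $K_R/Rw$ has dimension one in all large degrees. Hence $e(K_R/Rw)=\mu(K_R/Rw)=1$, and $R$ is almost Gorenstein of type two.
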